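# Gaussian fluctuations for linear spectral statistics of random covariance matrices: a short proof by a telescoping determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Sigma_n=n^{-1/2}R_n^{1/2}X_n$, where $R_n$ is a bounded nonnegative Hermitian $N\times N$ matrix and $X_n$ is an $N\times n$ matrix of i.i.d. standardized entries, real or complex, with finite fourth moment. Najim and Yao showed that $\operatorname{tr}f(\Sigma_n\Sigma_n^*)$ has Gaussian fluctuations for $f\in C^3_c$. They computed the covariance and the bias, which depend on the eigenvectors of $R_n$ and need not converge. We give a short proof of their three theorems. We insert the columns of $\Sigma_n$ one at a time, each in exchange for a fixed multiple of $R_n$, and follow a log-determinant along the way. The resulting telescoping sum yields the centering, the martingale and the bias together. The three terms of the covariance come from one scalar Riccati equation. The matrix is never truncated, and no bound on its extreme eigenvalues is used. The bias is obtained for $f\in C_c^9$ instead of $C_c^{18}$.

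## 1. Introduction

The trace of a smooth function of a large sample covariance matrix is a sum of many terms, yet it fluctuates on a scale of order one. These fluctuations are Gaussian, and many tests in high-dimensional statistics are calibrated on them. The purpose of this article is to derive the central limit theorem (CLT), in the general form due to Najim and Yao [NY], from one elementary identity.

### The model

We consider
$$
W_n=\Sigma_n\Sigma_n^*,\qquad \Sigma_n=\frac1{\sqrt n}R_n^{1/2}X_n ,
$$
and the statistics $\operatorname{tr}f(W_n)$ as $n\to\infty$ with $N/n$ bounded.

Bai and Silverstein [BS] proved the CLT for analytic $f$ and entries whose second and fourth moments are those of a Gaussian. Pan and Zhou [PZ] allowed other fourth moments under a structural condition on $R_n$. Lytova and Pastur [LP] and Shcherbina [Sh] treated nonanalytic $f$ when $R_n=I$. The theorems of [NY] lift these restrictions simultaneously. Recent extensions cover separable models [RHYC] and columns with dependent coordinates [YZ]; both use contour integration and a control of the extreme eigenvalues.

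The proof in [NY] builds on that of [BS]. After truncating the entries, it expands the trace of the resolvent in its Doob martingale. The bracket of this martingale involves products of conditional expectations of resolvents, which are computed by removing further columns. The fourth-cumulant term requires an isotropic law. The bias requires a separate expansion, followed by a comparison with Gaussian matrices.

### A telescoping determinant

Let $\xi_1,\dots,\xi_n$ be the columns of $\Sigma_n$. For $z<0$, the deterministic equivalent of $(W_n-z)^{-1}$ has the form $(bR_n-z)^{-1}$ with a scalar $b$. We join the two matrices by
$$
H_j=\sum_{k\le j}\xi_k\xi_k^*+\Big(1-\frac jn\Big)bR_n-z,\qquad 0\le j\le n .
$$
The ratio $\det H_j/\det H_{j-1}$ is explicit. In the expansion of its logarithm, the equation that defines $b$ cancels the first-order error inherited from the past. What remains is a constant, a centered quadratic form in $\xi_j$, and a second-order correction. These sum to the centering, the martingale and the bias.

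The quadratic form involves only the first $j$ columns, so no conditional expectation of a resolvent has to be evaluated. Its conditional variance consists of three terms, each of which follows an equation $a'=\vartheta a^2$ in the time $j/n$. It suffices to work at large negative $z$, where all the matrices are positive and bounded. Analytic continuation does the rest.

Several ideas here have precedents.

- Adding rank-one terms successively and solving along characteristics goes back to Marčenko and Pastur [MP]. Continuous-time characteristic flows give local laws and CLTs; see [HL, SW] and, for covariance matrices, [MM].
- The closest precedent for the matrices $H_j$ is in Cheng and Montanari [CM]. They insert samples while lowering a multiple of the population covariance, in order to obtain first-order approximations in ridge regression.
- Expanding a random determinant column by column is classical; see [Ro].
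- Logarithmic formulas for the variance appear in [HLN], and for both the mean and the covariance in [RHYC].

The contribution of this article is the second-order expansion of $\log\det H_j$ along this path and the resulting proof of the CLT. We have not found this argument in the literature.

### Nonanalytic functions and the bias

As in [NY], we pass from resolvents to smooth functions by the Helffer–Sjöstrand formula, and we construct the approximating Gaussian processes by replicating $R_n$ (their "meta-model"). Two a priori bounds are needed. The variance bound is known [Sh, NY]. The bound on the bias uses the shift of the spectral parameter of Haagerup and Thorbjørnsen [HT]; see [SD] for a related four-moment bound on compact sets. Both are proved below. The only result we import from random matrix theory is the solvability of the Marčenko–Pastur equation.

## 2. General background: variance and bias formulas

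### 2.1. Assumptions

**Assumption A-1.** The entries of $X_n$ are i.i.d., with a law that does not depend on $n$, and $\mathbb EX_{11}=0$, $\mathbb E|X_{11}|^2=1$, $\mathbb E|X_{11}|^4<\infty$.

**Assumption A-2.** The matrices $R_n$ are deterministic, Hermitian and nonnegative. There are constants $\ell,\rho\ge1$ such that $N\le\ell n$ and $\|R_n\|\le\rho$ for all $n$.

Both assumptions hold throughout. Set
$$
\mathcal V=\mathbb EX_{11}^2,\qquad \kappa=\mathbb E|X_{11}|^4-|\mathcal V|^2-2 .
$$
We often drop the index $n$. The columns of $n^{-1/2}X_n$ are $y_1,\dots,y_n$, so that $\xi_j=R^{1/2}y_j$. We write $\mathbb E_j$ for the conditional expectation given $y_1,\dots,y_j$.

The trace norm is $\|\cdot\|_{\rm tr}$. For complex random variables, $\operatorname{var}Y=\mathbb E|Y-\mathbb EY|^2$, while $\operatorname{cov}$ is bilinear (no conjugation). Constants $C$ depend only on $\ell$, $\rho$, the law of $X_{11}$ and parameters that have been fixed.

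### 2.2. The canonical equation

For $z\in\mathbb C^+$ the equation
$$
z=-\frac1m+\frac1n\operatorname{tr}R(I+mR)^{-1}\tag{2.1}
$$
has exactly one solution $m=\tilde t_n(z)$ in $\mathbb C^+$. Define $t_n$ by $Nt_n=n\tilde t_n+(n-N)/z$. Then $\tilde t_n$ and $t_n$ are the Stieltjes transforms of probability measures $\tilde{\mathcal F}_n$ and $\mathcal F_n$ on $[0,\infty)$ [MP, SB, Si].

On $\Omega=\mathbb C\setminus[0,\infty)$ the function $\tilde t$ is nonreal or positive, and (2.1) remains valid. Put
$$
b=-z\tilde t,\qquad T=(bR-z)^{-1},\qquad U=bR^{1/2}TR^{1/2}=\tilde tR(I+\tilde tR)^{-1}=I+zT .
$$
Multiplying (2.1) by $\tilde t$ gives
$$
\frac1n\operatorname{tr}U=1-b,\qquad\text{hence}\qquad \operatorname{tr}T=Nt .\tag{2.2}
$$
The process to be studied is
$$
M_n(z)=\operatorname{tr}Q(z)-Nt_n(z),\qquad Q(z)=(W_n-z)^{-1}.
$$

### 2.3. Quadratic forms

For a matrix $B$, let $B^{(0)}=B$, let $B^{(1)}=B^T$, and let $B^{(2)}$ be the diagonal part of $B$. These maps preserve Hermitian matrices and do not increase the operator norm. They define three symmetric bilinear forms
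$$
\langle A,B\rangle_k=\frac1n\operatorname{tr}AB^{(k)},\qquad |\langle A,B\rangle_k|\le\frac1n\|A\|_{\rm tr}\|B\|,\qquad k=0,1,2 .
$$

**Lemma 2.1.** *Let $y=y_1$, and let $A,B$ be deterministic $N\times N$ matrices.*

1. *The forms $y^*Ay$ and $y^TAy$ have means $\frac1n\operatorname{tr}A$ and $\frac{\mathcal V}n\operatorname{tr}A$, and variances at most $Cn^{-2}\operatorname{tr}AA^*$. Moreover*
$$
n\operatorname{cov}(y^*Ay,y^*By)=\langle A,B\rangle_0+|\mathcal V|^2\langle A,B\rangle_1+\kappa\langle A,B\rangle_2 .\tag{2.3}
$$
2. *If $\|A\|\le1$, then $\mathbb E|(Ay)_i|^4\le Cn^{-2}$ for every $i$.*
3. *The variables $n(y^*Ay-\frac1n\operatorname{tr}A)^2$, for $n\ge1$ and $A$ Hermitian with $\|A\|\le1$, are uniformly integrable.*

These facts are standard; their proof is in the Appendix.

### 2.4. The covariance and the bias

Let $\mathcal A_k(z_1,z_2)=\langle U(z_1),U(z_2)\rangle_k$, and write $\tilde t_i=\tilde t(z_i)$. Subtracting two instances of (2.1) gives
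$$
(\tilde t_1-\tilde t_2)\,(1-\mathcal A_0(z_1,z_2))=(z_1-z_2)\,\tilde t_1\tilde t_2 .\tag{2.4}
$$
In particular $1-\mathcal A_0(z,\bar z)=|\tilde t(z)|^2/\int|\lambda-z|^{-2}\,d\tilde{\mathcal F}_n>0$. Since $\mathcal A_0(z,\bar z)=\frac1n\operatorname{tr}UU^*$, the Cauchy–Schwarz inequality yields $|\mathcal A_k|<1$ on $\Omega^2$. Also $|\mathcal V|\le1$. Hence
$$
\Lambda_n^\circ=-\log(1-|\mathcal V|^2\mathcal A_1)+\kappa\mathcal A_2,\qquad \Lambda_n=-\log(1-\mathcal A_0)+\Lambda_n^\circ
$$
are symmetric and holomorphic on $\Omega^2$. Define
$$
\Theta_n(z_1,z_2)=\partial_{z_1}\partial_{z_2}\Lambda_n(z_1,z_2),\qquad \mathcal B_n(z)=\frac12\,\frac{d}{dz}\big[\Lambda_n^\circ(z,z)\big].\tag{2.5}
$$

These are the covariance and the bias of [NY, Sections 2.3–2.4]. To see this, use (2.4) together with
$$
U=-z\tilde tRT,\qquad U'=z^2\tilde t'RT^2,\qquad \tilde t'=\frac{\tilde t^2}{1-\mathcal A_0(z,z)} .
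$$
Then (2.5) becomes
$$
\Theta_n=\frac{\tilde t_1'\tilde t_2'}{(\tilde t_1-\tilde t_2)^2}-\frac1{(z_1-z_2)^2}
+|\mathcal V|^2\,\partial_{z_2}\Big\{\frac{\partial_{z_1}\mathcal A_1}{1-|\mathcal V|^2\mathcal A_1}\Big\}
+\kappa\,z_1^2z_2^2\,\tilde t_1'\tilde t_2'\,\langle RT^2(z_1),RT^2(z_2)\rangle_2 ,
$$
$$
\mathcal B_n=-\frac{z^3\tilde t^3}{1-\mathcal A_0(z,z)}\Big\{\frac{|\mathcal V|^2\langle RT^2,RT\rangle_1}{1-|\mathcal V|^2\mathcal A_1(z,z)}+\kappa\,\langle RT^2,RT\rangle_2\Big\}.
$$

### 2.5. Classical tools

*Efron–Stein inequality* [BLM, Theorem 3.1]. Let $Y$ be a square integrable function of independent variables $y_1,\dots,y_n$. If $Y_j$ is a function of the variables other than $y_j$, then $\operatorname{var}Y\le\sum_j\mathbb E|Y-Y_j|^2$.

*Martingale CLT* [HH, Corollary 3.1]. Let $(Y_{nj})_{j\le n}$ be real, square integrable martingale differences. Suppose that $\sum_j\mathbb E_{j-1}Y_{nj}^2$ tends in probability to a constant $\sigma^2\ge0$, and that $\sum_j\mathbb E[Y_{nj}^2;|Y_{nj}|>h]\to0$ for every $h>0$. Then $\sum_jY_{nj}$ converges in law to $\mathcal N(0,\sigma^2)$. The second condition holds whenever the $nY_{nj}^2$ are uniformly integrable.

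*Helffer–Sjöstrand formula* [HS]. Fix a smooth, compactly supported $\chi$ equal to $1$ near $0$. For $k\ge1$ and a real $f\in C_c^{k+1}(\mathbb R)$, put
$$
\Phi_k(f)(x+i\eta)=\chi(\eta)\sum_{l=0}^k\frac{(i\eta)^l}{l!}f^{(l)}(x),\qquad
\Psi_{k,f}(F)=\frac1\pi\operatorname{Re}\int_{\mathbb C^+}\bar\partial\Phi_k(f)(z)\,F(z)\,d^2z ,
$$
where $\bar\partial=\partial_x+i\partial_\eta$. The function $\bar\partial\Phi_k(f)$ has bounded support and is $O(\eta^k)$. The formula states that $\Psi_{k,f}\big((\lambda-\cdot)^{-1}\big)=f(\lambda)$ for real $\lambda$. Consequently
$$
\operatorname{tr}f(W_n)-N\int f\,d\mathcal F_n=\Psi_{k,f}(M_n).\tag{2.6}
$$

## 3. Statement of the CLT for the trace of the resolvent

Let $\mathcal H$ be the space of holomorphic functions $F$ on $\Omega$ with $F(\bar z)=\overline{F(z)}$. It is a Polish space under locally uniform convergence.

**Theorem 1.** *Under Assumptions A-1 and A-2, the following hold.*

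1. *The sequence $(M_n)$ is tight in $\mathcal H$. For each compact convex $K\subset\Omega$,*
$$
\sup_{n}\ \sup_{z_1\ne z_2\in K}\frac{\mathbb E|M_n(z_1)-M_n(z_2)|^2}{|z_1-z_2|^2}<\infty .
$$
2. *There is a tight sequence $(G_n)$ of Gaussian random elements of $\mathcal H$ with $\mathbb EG_n=\mathcal B_n$ and $\operatorname{cov}(G_n(z_1),G_n(z_2))=\Theta_n(z_1,z_2)$.*
3. *For each bounded continuous $\phi:\mathcal H\to\mathbb C$, we have $\mathbb E\phi(M_n)-\mathbb E\phi(G_n)\to0$. Moreover $\mathbb EM_n(z)-\mathcal B_n(z)\to0$ for each $z\in\Omega$.*

**Remark 3.1.** Restriction to the rectangles $[0,A]+i[\varepsilon,1]$ gives [NY, Theorem 1]. The functional in part 3 of that theorem is to be read as bounded, as it is in the proof given there. Here $M_n$ is built from the original entries, without truncation.

## 4. Statement of the CLT for nonanalytic functionals

Put $L_n^1(f)=\operatorname{tr}f(W_n)-\mathbb E\operatorname{tr}f(W_n)$, and let $d_{\mathcal{LP}}$ be the Lévy–Prohorov distance.

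**Theorem 2.** *Assume A-1 and A-2, and let $f_1,\dots,f_d\in C_c^3(\mathbb R)$. There are centered Gaussian vectors $Z_n^1=(Z_n^1(f_i))_{i\le d}$ with*
$$
\begin{aligned}
\operatorname{cov}(Z_n^1(f),Z_n^1(g))={}&\frac1{2\pi^2}\operatorname{Re}\int_{(\mathbb C^+)^2}\bar\partial\Phi_2(f)(z_1)\,\overline{\bar\partial\Phi_2(g)(z_2)}\;\Theta_n(z_1,\bar z_2)\,d^2z_1\,d^2z_2\\
&+\frac1{2\pi^2}\operatorname{Re}\int_{(\mathbb C^+)^2}\bar\partial\Phi_2(f)(z_1)\,\bar\partial\Phi_2(g)(z_2)\;\Theta_n(z_1,z_2)\,d^2z_1\,d^2z_2 .
\end{aligned}\tag{4.1}
$$
*They form a tight sequence, and $L_n^1=(L_n^1(f_i))_{i\le d}$ satisfies $d_{\mathcal{LP}}(L_n^1,Z_n^1)\to0$. Equivalently, $\mathbb E\phi(L_n^1)-\mathbb E\phi(Z_n^1)\to0$ for every bounded continuous $\phi$ on $\mathbb R^d$.*

**Theorem 3.** *Assume A-1 and A-2. If $k\ge8$ and $f\in C_c^{k+1}(\mathbb R)$, then*
$$
\mathbb E\operatorname{tr}f(W_n)-N\int f\,d\mathcal F_n-\Psi_{k,f}(\mathcal B_n)\longrightarrow0 .
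$$

**Remark 4.1.** Theorem 2 is [NY, Theorem 2], and the case $k=17$ of Theorem 3 is [NY, Theorem 3]. We do not revisit the boundary-value expressions that [NY] derives for the deterministic quantities (4.1) and $\Psi_{17,f}(\mathcal B_n)$.

## 5. Proof of Theorem 1 (trace of the resolvent)

Let $J=(-\infty,-2\ell\rho)$. For $z\in J$ we have $0<b\le1$, because $b=\int|z|(\lambda+|z|)^{-1}d\tilde{\mathcal F}_n$. Define
$$
D_n(z)=\log\det(W_n-z)-\log\det(bR-z)+n(\log b+1-b).
$$
In the derivative of $D_n$, the coefficient of $b'$ is $-\operatorname{tr}RT+n(1-b)/b$, which vanishes by (2.2). Therefore
$$
D_n'=-M_n\quad\text{on }J.\tag{5.1}
$$
The theorem rests on two propositions. We write $o_1(1)$ for a term that tends to $0$ in $L^1$.

**Proposition 5.1.** *For $z\in J$ there are real martingale differences $\varepsilon_1(z),\dots,\varepsilon_n(z)$ such that the variables $n\varepsilon_j(z)^2$ are uniformly integrable and, for $z,w\in J$,*
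$$
D_n(z)=\sum_j\varepsilon_j(z)-\tfrac12\Lambda_n^\circ(z,z)+o_1(1),\tag{5.2}
$$
$$
\sum_j\mathbb E_{j-1}\,\varepsilon_j(z)\varepsilon_j(w)=\Lambda_n(z,w)+o_1(1).\tag{5.3}
$$

**Proposition 5.2.** *For each $r>0$ there is a constant $C_r$ such that, for all $n$ and all $z$ with $|z|\le r$ and $\eta=\operatorname{Im}z>0$,*
$$
\operatorname{var}M_n(z)\le C_r\eta^{-4},\qquad|\mathbb EM_n(z)|\le C_r\eta^{-8}.\tag{5.4}
$$

### 5.1. Proof of Proposition 5.1

#### 5.1.1. The telescoping identity

Fix $z\in J$, and set
$$
H_j=\sum_{k\le j}\xi_k\xi_k^*+\Big(1-\frac jn\Big)bR-z,\qquad H_j^-=H_j-\xi_j\xi_j^*=H_{j-1}-\frac bnR .
$$
Then $H_0=bR-z$ and $H_n=W_n-z$. All these matrices are bounded below by $|z|I$. Put
$$
U_j=bR^{1/2}(H_j^-)^{-1}R^{1/2}\quad(1\le j\le n),\qquad U_j^+=bR^{1/2}H_j^{-1}R^{1/2}\quad(0\le j\le n).
$$
The matrix $U_j$ depends only on $y_1,\dots,y_{j-1}$, and $U_0^+=U$. Each $U_j$ and $U_j^+$ is nonnegative, with norm at most $\rho/|z|\le1/(2\ell)$. In particular (2.2) gives $b\ge1/2$.

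Define
$$
\varepsilon_j=y_j^*U_jy_j-\frac1n\operatorname{tr}U_j,\qquad\delta_j=\frac1n\operatorname{tr}(U_j-U),\qquad\omega_j=\varepsilon_j+\delta_j .
$$
Then $|\delta_j|\le1/2$. By Lemma 2.1, the $\varepsilon_j$ are martingale differences, $\mathbb E_{j-1}\varepsilon_j^2\le C/n$, and the $n\varepsilon_j^2$ are uniformly integrable. By (2.2),
$$
1+\omega_j=b+y_j^*U_jy_j\ge\tfrac12 .
$$

Now compare $H_j$ and $H_{j-1}$ with $H_j^-$:
$$
\det H_j=\frac{1+\omega_j}{b}\,\det H_j^-,\qquad\det H_{j-1}=\det\Big(I+\frac{U_j}n\Big)\det H_j^- .
$$
Taking logarithms and summing over $j$ gives the exact identity
$$
D_n(z)=\sum_{j=1}^n\Big[\log(1+\omega_j)+1-b-\log\det\Big(I+\frac{U_j}n\Big)\Big].
$$
Since $\frac1n\operatorname{tr}U_j=1-b+\delta_j$, a Taylor expansion of the last term yields
$$
D_n(z)=\sum_{j=1}^n\Big[\log(1+\omega_j)-\delta_j+\frac1{2n}\langle U_j,U_j\rangle_0\Big]+O(n^{-1}).\tag{5.5}
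$$
The term $\delta_j$ cancels in $\log(1+\omega_j)-\delta_j=\varepsilon_j-\frac12\omega_j^2+\cdots$. It remains to show that $\sum_j\delta_j^2$ is negligible and to compute the forms $\langle U_j(z),U_j(w)\rangle_k$.

#### 5.1.2. One step of the interpolation

Let $P_j=U_jy_jy_j^*U_j$. The Sherman–Morrison formula and the resolvent identity give
$$
U_j^+=U_j-\frac{P_j}{1+\omega_j},\qquad U_{j+1}=U_j^++\frac1nU_j^+U_{j+1}.\tag{5.6}
$$
The second relation also holds for $j=0$, so $\|U_1-U\|\le1/n$.

For $1\le j<n$ put $\Delta_j=U_{j+1}-U_j$. We have $\|P_j\|_{\rm tr}=y_j^*U_j^2y_j\le1+\omega_j$. Hence $\|U_j^+-U_j\|_{\rm tr}\le1$ and $\|\Delta_j\|_{\rm tr}\le2$, and so $\|U_j^+U_{j+1}-U_j^2\|_{\rm tr}\le3$. Thus
$$
\Big\|\Delta_j+\frac{P_j}{1+\omega_j}\Big\|\le\frac1n,\qquad
\Big\|\Delta_j+\frac{P_j}{1+\omega_j}-\frac{U_j^2}{n}\Big\|_{\rm tr}\le\frac3n .\tag{5.7}
$$

**Lemma 5.3.** *We have $\mathbb E\delta_j^2\le Cn^{-2}$. If the matrix $B$ depends only on $y_1,\dots,y_{j-1}$ and $\|B\|\le1$, then $\mathbb E|\operatorname{tr}\Delta_jB|^2\le C/n$.*

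*Proof.* Let $\mu=\frac1n\operatorname{tr}U_jBU_j$, which is bounded, and let $\nu=y_j^*U_jBU_jy_j-\mu$. By (5.7),
$$
\operatorname{tr}\Delta_jB+O(n^{-1})=\mu-\frac{\mu+\nu}{1+\omega_j}=\frac{\mu\omega_j-\nu}{1+\omega_j}=(\mu\omega_j-\nu)-\frac{\omega_j(\mu\omega_j-\nu)}{1+\omega_j}.
$$
We have $\mathbb E_{j-1}\omega_j=\delta_j$, $\mathbb E_{j-1}\nu=0$ and $\mathbb E_{j-1}(\omega_j^2+|\nu|^2)\le\delta_j^2+C/n$. Since $1+\omega_j\ge1/2$, the last two expressions in the display give
$$
\mathbb E_{j-1}|\operatorname{tr}\Delta_jB|^2\le C(\delta_j^2+n^{-1}),\qquad|\mathbb E_{j-1}\operatorname{tr}\Delta_jB|\le C(|\delta_j|+n^{-1}).\tag{5.8}
$$
Take $B=I$ and square the relation $\delta_{j+1}=\delta_j+\frac1n\operatorname{tr}\Delta_j$. Using $|\delta_j|/n\le\delta_j^2+n^{-2}$, we obtain
$$
\mathbb E\delta_{j+1}^2\le\Big(1+\frac Cn\Big)\mathbb E\delta_j^2+\frac C{n^3}.
$$
As $|\delta_1|\le C/n$, iteration gives $\mathbb E\delta_j^2\le Cn^{-2}$. The second claim now follows from (5.8). ∎

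#### 5.1.3. The Riccati equation

Let $w\in J$, and mark with a hat the quantities associated with $w$. Put
$$
\vartheta_0=1,\qquad\vartheta_1=|\mathcal V|^2,\qquad\vartheta_2=0 .
$$

**Lemma 5.4.** *For $k=0,1,2$ and $1\le j\le n$, with $\mathcal A_k=\mathcal A_k(z,w)$,*
$$
\mathbb E\Big|\langle U_j,\hat U_j\rangle_k-\frac{\mathcal A_k}{1-(j/n)\vartheta_k\mathcal A_k}\Big|\le Cn^{-1/2}.
$$

*Proof.* The numbers $a_j=\langle U_j,\hat U_j\rangle_k$ and $\mathcal A_k$ are real and at most $1/4$ in modulus. By bilinearity and symmetry,
$$
n(a_{j+1}-a_j)=\operatorname{tr}\Delta_j\hat U_j^{(k)}+\operatorname{tr}\hat\Delta_jU_j^{(k)}+n\langle\Delta_j,\hat\Delta_j\rangle_k .
$$
The first two terms are $O(n^{-1/2})$ in $L^1$, by Lemma 5.3. The first bound in (5.7), together with the trace-norm bounds preceding it, shows that
$$
n\langle\Delta_j,\hat\Delta_j\rangle_k=\frac{n\langle P_j,\hat P_j\rangle_k}{(1+\omega_j)(1+\hat\omega_j)}+O(n^{-1}).
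$$
With $v=U_jy_j$ and $\hat v=\hat U_jy_j$, the numerator equals
$$
|v^*\hat v|^2\quad(k=0),\qquad|v^T\hat v|^2\quad(k=1),\qquad\sum_i|v_i\hat v_i|^2\quad(k=2).
$$
Apply Lemma 2.1 conditionally on $y_1,\dots,y_{j-1}$.

- For $k=0$, the form $v^*\hat v=y_j^*U_j\hat U_jy_j$ has mean $a_j$ and variance $O(1/n)$.
- For $k=1$, the form $v^T\hat v=y_j^TU_j^T\hat U_jy_j$ has mean $\mathcal Va_j$ and variance $O(1/n)$.
- For $k=2$, the sum has expectation $O(1/n)$.

In each case the numerator is $\vartheta_ka_j^2+O(n^{-1/2})$ in $L^1$. The reciprocal of the denominator is at most $4$. It differs from $1$ by at most $4(|\omega_j|+|\hat\omega_j|)$, which is $O(n^{-1/2})$ in $L^1$. Therefore
$$
\mathbb E\Big|a_{j+1}-a_j-\frac{\vartheta_k}na_j^2\Big|\le Cn^{-3/2}.
$$

The function $a(s)=\mathcal A_k/(1-s\vartheta_k\mathcal A_k)$ solves $a'=\vartheta_ka^2$ on $[0,1]$, and $a$ and $a''$ are bounded. Hence $e_j=\mathbb E|a_j-a(j/n)|$ satisfies $e_{j+1}\le(1+C/n)e_j+Cn^{-3/2}$. Since $e_1\le C/n$, iteration proves the lemma. ∎

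#### 5.1.4. End of the proof

Average Lemma 5.4 over $j$. Since $\int_0^1\vartheta\mathcal A(1-s\vartheta\mathcal A)^{-1}ds=-\log(1-\vartheta\mathcal A)$, we get
$$
\begin{aligned}
\frac1n\sum_j\langle U_j,\hat U_j\rangle_0&=-\log(1-\mathcal A_0)+o_1(1),\\
\frac1n\sum_j\big(|\mathcal V|^2\langle U_j,\hat U_j\rangle_1+\kappa\langle U_j,\hat U_j\rangle_2\big)&=\Lambda_n^\circ(z,w)+o_1(1).
\end{aligned}\tag{5.9}
$$
By (2.3), the sum of the two left sides is $\sum_j\mathbb E_{j-1}\varepsilon_j\hat\varepsilon_j$. This proves (5.3).

We turn to (5.2). Let $\psi(\tau)=\sup_{n,j}\mathbb E[n\varepsilon_j^2;\,n\varepsilon_j^2>\tau]$, which tends to $0$ as $\tau\to\infty$. Let $g(x)=x^2\min(|x|,1)$. Since $\omega_j\ge-1/2$,
$$
\big|\log(1+\omega_j)-\omega_j+\tfrac12\omega_j^2\big|\le Cg(\omega_j)\le C\big(g(\varepsilon_j)+\delta_j^2\big).
$$
Split $n\varepsilon_j^2$ at the level $\tau$. The part below $\tau$, once centered, gives orthogonal martingale differences. We obtain
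$$
\sum_j\mathbb Eg(\varepsilon_j)\le\frac{\tau^{3/2}}{\sqrt n}+\psi(\tau),\qquad
\mathbb E\Big|\sum_j(\varepsilon_j^2-\mathbb E_{j-1}\varepsilon_j^2)\Big|\le\frac\tau{\sqrt n}+2\psi(\tau).
$$
Both left sides therefore tend to $0$. By Lemma 5.3, $\sum_j\mathbb E\delta_j^2\le C/n$ and $\sum_j\mathbb E|\omega_j^2-\varepsilon_j^2|\le Cn^{-1/2}$. So (5.5) becomes
$$
D_n(z)=\sum_j\varepsilon_j-\frac12\sum_j\Big(\mathbb E_{j-1}\varepsilon_j^2-\frac1n\langle U_j,U_j\rangle_0\Big)+o_1(1).
$$
By (2.3) and the second line of (5.9) with $w=z$, the last sum is $\Lambda_n^\circ(z,z)+o_1(1)$. Proposition 5.1 is proved. ∎

### 5.2. Proof of Proposition 5.2

Here constants may depend on $r$. Let $Q_j=(W_n-\xi_j\xi_j^*-z)^{-1}$ and $\alpha_j=1+\xi_j^*Q_j\xi_j$. We have
$$
Q=Q_j-\frac{Q_j\xi_j\xi_j^*Q_j}{\alpha_j},\qquad Q\xi_j=\frac{Q_j\xi_j}{\alpha_j},\qquad\|Q_j\xi_j\|^2=\|Q_j^*\xi_j\|^2=\frac{\operatorname{Im}\alpha_j}\eta .
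$$
Also $\operatorname{Im}\big(z/(\lambda-z)\big)\ge0$ for $\lambda\ge0$. It follows that, for any matrix $B$,
$$
|\operatorname{tr}B(Q-Q_j)|\le\|B\|/\eta,\qquad\operatorname{Im}(z\alpha_j)\ge\eta .\tag{5.10}
$$
In particular $\alpha_j$, and any conditional expectation of $\alpha_j$, has modulus at least $\eta/r$.

#### 5.2.1. The variance

Write $\alpha=\alpha_j$ and $\gamma=\xi_j^*Q_j^2\xi_j$, and let $\alpha_*,\gamma_*$ be their averages over $y_j$. Then $\operatorname{tr}Q=\operatorname{tr}Q_j-\gamma/\alpha$, $|\gamma/\alpha|\le1/\eta$, and
$$
\frac\gamma\alpha-\frac{\gamma_*}{\alpha_*}=\frac1{\alpha_*}\Big[(\gamma-\gamma_*)-\frac\gamma\alpha(\alpha-\alpha_*)\Big].
$$
Note that $\frac1n\operatorname{tr}RQ_j^*Q_j=\operatorname{Im}\alpha_*/\eta$. By Lemma 2.1, the variances of $\alpha$ and $\gamma$ with respect to $y_j$ are at most $C|\alpha_*|/(n\eta)$ and $C|\alpha_*|/(n\eta^3)$. The mean square of the display with respect to $y_j$ is thus at most $C/(n\eta^3|\alpha_*|)\le C/(n\eta^4)$.

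The Efron–Stein inequality with $Y_j=\operatorname{tr}Q_j-\gamma_*/\alpha_*$ gives the first bound in (5.4).

#### 5.2.2. The mean

Let $m=\frac1n\mathbb E\operatorname{tr}(\Sigma_n^*\Sigma_n-z)^{-1}$. Then
$$
\mathbb E\operatorname{tr}Q=nm+(n-N)/z,\qquad\mathbb EM_n=n(m-\tilde t(z)).
$$
The function $m$ is the Stieltjes transform of a probability measure on $[0,\infty)$ with mean $\frac1n\operatorname{tr}R\le\ell\rho$. So $\operatorname{Im}(zm)\ge0$, and Jensen's inequality gives $\operatorname{Im}m\ge\eta/(\ell\rho+r)^2$. From $\xi_j^*Q\xi_j=1-\alpha_j^{-1}$ and $\operatorname{tr}QW_n=N+z\operatorname{tr}Q$ we get $\mathbb E\alpha_1^{-1}=-zm$.

Put $S=(-zmR-z)^{-1}$, so that $\|S\|\le1/\eta$, and put $q=\xi_1^*SQ_1\xi_1$. Take the expected trace in $Q-S=Q(-zmR-W_n)S$. Since $\mathbb E\operatorname{tr}QW_nS=n\mathbb E[q/\alpha_1]$ and $n\mathbb Eq=\mathbb E\operatorname{tr}RSQ_1$, we find
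$$
e:=\mathbb E\operatorname{tr}Q-\operatorname{tr}S=-zm\,\mathbb E\operatorname{tr}RS(Q-Q_1)-n\operatorname{cov}(\alpha_1^{-1},q).
$$
The first term is $O(\eta^{-3})$ by (5.10).

For the second term, we use that for deterministic $B$,
$$
\operatorname{var}(\xi_1^*BQ_1\xi_1)\le\frac{C\|B\|^2}{n\eta^2}.
$$
Indeed, Lemma 2.1 bounds the variance with respect to $y_1$. The variance of the conditional mean $\frac1n\operatorname{tr}RBQ_1$ is bounded by the Efron–Stein inequality and the rank-one bound (5.10), applied to $Q_1$ in place of $Q$. Hence
$$
\operatorname{var}q\le\frac C{n\eta^4},\qquad\operatorname{var}\alpha_1^{-1}\le\mathbb E\Big|\frac1{\alpha_1}-\frac1{\mathbb E\alpha_1}\Big|^2\le\Big(\frac r\eta\Big)^4\operatorname{var}\alpha_1\le\frac C{n\eta^6}.
$$
Altogether $|e|\le C\eta^{-5}$.

Since $S=-z^{-1}(I+mR)^{-1}$, the definition of $e$ can be rearranged as
$$
\zeta:=z-\frac{ze}{nm}=-\frac1m+\frac1n\operatorname{tr}R(I+mR)^{-1}.
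$$
Here $|\zeta-z|\le C/(n\eta^6)$. There are two cases.

- If $|\zeta-z|\le\eta/2$, uniqueness in (2.1) gives $m=\tilde t(\zeta)$. So $|m-\tilde t(z)|\le2|\zeta-z|/\eta^2$.
- Otherwise, $|m-\tilde t(z)|\le2/\eta\le4|\zeta-z|/\eta^2$.

In both cases $|\mathbb EM_n(z)|\le C\eta^{-8}$. ∎

### 5.3. Proof of Theorem 1

Call a random element $F$ of $\mathcal H$ *admissible* if it satisfies the bounds (5.4), with the same constants $C_r$. Let $\mathcal L$ be the real linear span of the functionals $F\mapsto\int_u^vF(x)\,dx$, for $u,v\in J$. These functionals are real and continuous on $\mathcal H$. For $\Gamma\in\mathcal L$, we write $\Gamma^{\otimes2}(\Theta)$ for $\Gamma$ applied in both variables of a kernel $\Theta$.

**Lemma 5.5.**

1. *For each compact $K\subset\Omega$ there is $C_K$ such that $\mathbb E\sup_K(|F|^2+|F'|^2)\le C_K$ for all admissible $F$. The admissible elements form a tight family. If a sequence of them converges in law, the limit is admissible and the means converge pointwise.*
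2. *Let $F$ be admissible, with $\Gamma(F)$ Gaussian for every $\Gamma\in\mathcal L$. Then $F$ is Gaussian. Its mean and covariance are the only holomorphic function $\mathcal B$ and symmetric holomorphic kernel $\Theta$ such that $\Gamma(\mathcal B)=\mathbb E\Gamma(F)$ and $\Gamma^{\otimes2}(\Theta)=\operatorname{var}\Gamma(F)$ for all $\Gamma\in\mathcal L$. They determine the law of $F$.*

*Proof.* 1. On bounded sets, $\|F(z)\|_{L^2}\le C|\operatorname{Im}z|^{-8}$. Near a nonreal point, Cauchy's formula gives the bound on $\mathbb E\sup|F|^2$.

Near a point $x<0$, use the circle $|z-x|=s$ with $s=|x|/2$. On this circle $|(z-x)^2-s^2|=2s|\operatorname{Im}z|$, so $((z-x)^2-s^2)^8F(z)$ is bounded in $L^2$ there. Cauchy's formula for this function gives the bound on the disc $|z-x|\le s/2$.

Cauchy's estimate then controls $F'$, and Montel's theorem gives tightness. The last assertion follows from uniform integrability and Fatou's lemma.

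2. Let $Y\in L^2$ be orthogonal to $1$ and to all $\Gamma(F)$. The holomorphic function $z\mapsto\mathbb E[F(z)\bar Y]$ has zero integral over every bounded subinterval of $J$, so it vanishes on $\Omega$. Thus each $F(z)$ lies in the closed complex span of $1$ and the real, jointly Gaussian variables $\Gamma(F)$. Hence $F$ is Gaussian.

Its mean and covariance are holomorphic by part 1. Their uniqueness follows from polarization and the identity theorem. They determine the law because $\overline{F(z)}=F(\bar z)$. ∎

**Part 1 of the theorem** follows from Proposition 5.2 and Lemma 5.5(1), since $|M_n(z_1)-M_n(z_2)|\le|z_1-z_2|\sup_K|M_n'|$ on a convex set $K$.

For the other two parts, let $\Gamma\in\mathcal L$. By (5.1), $\Gamma(M_n)=\sum_i\theta_iD_n(z_i)$ for finitely many $\theta_i\in\mathbb R$ and $z_i\in J$. By (2.5), with the same coefficients,
$$
\Gamma(\mathcal B_n)=-\tfrac12\sum_i\theta_i\Lambda_n^\circ(z_i,z_i),\qquad\Gamma^{\otimes2}(\Theta_n)=\sum_{i,l}\theta_i\theta_l\Lambda_n(z_i,z_l).
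$$
These numbers are bounded in $n$, because $|\mathcal A_k|\le1/4$ on $J^2$. Apply Proposition 5.1 and the martingale CLT along the subsequences on which they converge. This gives
$$
\mathbb Ee^{i\Gamma(M_n)}-\exp\Big\{i\Gamma(\mathcal B_n)-\tfrac12\Gamma^{\otimes2}(\Theta_n)\Big\}\longrightarrow0,\qquad\Gamma\in\mathcal L.\tag{5.11}
$$
The argument applies to any sequence of models that satisfies A-1 and A-2 and whose sample size tends to infinity.

**Part 2.** Fix $n$, and consider the models of size $pN\times pn$ with population matrix $I_p\otimes R_n$, as $p\to\infty$. They have the same $\tilde t$ and $\mathcal A_k$ as the original model, and therefore the same $\mathcal B_n$ and $\Theta_n$.

Their resolvent processes are admissible, so they have an admissible limit point $G_n$ in law. By (5.11), each $\Gamma(G_n)$ is Gaussian with mean $\Gamma(\mathcal B_n)$ and variance $\Gamma^{\otimes2}(\Theta_n)$. By Lemma 5.5, $G_n$ is Gaussian with mean $\mathcal B_n$ and covariance $\Theta_n$, and the sequence $(G_n)$ is tight.

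**Part 3.** Every subsequence has a further subsequence along which $M_n$ and $G_n$ converge in law, to admissible elements $F$ and $G$. Each $\Gamma(G)$ is Gaussian, as a limit of Gaussian variables. By (5.11), applied to all real multiples of $\Gamma$, the variable $\Gamma(F)$ has the same law as $\Gamma(G)$.

Lemma 5.5(2) shows that $F$ and $G$ have the same law. By Lemma 5.5(1), the means of $M_n$ and $G_n$ also have the same limit along this subsequence. Both assertions follow. ∎

## 6. Proof of Theorem 2 (fluctuations for nonanalytic functionals)

Let $\Psi=(\Psi_{2,f_i})_{i\le d}$. Let $\Psi^h$ be defined by the same integrals restricted to $\operatorname{Im}z\ge h$; it is a continuous linear map from $\mathcal H$ to $\mathbb R^d$. By (2.6), $L_n^1=\Psi(M_n-\mathbb EM_n)$. Set $Z_n^1=\Psi(G_n-\mathcal B_n)$.

Both $M_n$ and $G_n$ are admissible, so their standard deviations are $O(\eta^{-2})$ on bounded sets. On the other hand $\bar\partial\Phi_2(f_i)=O(\eta^2)$. The integrals therefore converge absolutely in $L^2$, uniformly in $n$. In particular $L_n^1$ and $Z_n^1$ are bounded in $L^2$, hence tight, and
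$$
\|L_n^1-\Psi^h(M_n-\mathbb EM_n)\|_{L^2}+\|Z_n^1-\Psi^h(G_n-\mathcal B_n)\|_{L^2}\le Ch .\tag{6.1}
$$

The vector $Z_n^1$ is centered Gaussian, being an $L^2$ limit of Riemann sums. Formula (4.1) follows from Fubini's theorem, the relation $\overline{G_n(z)}=G_n(\bar z)$, and the identity $\operatorname{Re}u\,\operatorname{Re}v=\frac12\operatorname{Re}(u\bar v+uv)$.

For fixed $h$, Theorem 1 shows that $\Psi^h(M_n)$ and $\Psi^h(G_n)$ have the same limits in law along subsequences. They are bounded in $L^2$, so the same is true after centering. With (6.1), this gives
$$
\limsup_n|\mathbb E\phi(L_n^1)-\mathbb E\phi(Z_n^1)|\le Ch
$$
for every bounded $1$-Lipschitz $\phi$.

Let $h\to0$. Along any subsequence on which the tight sequences $L_n^1$ and $Z_n^1$ both converge in law, their limits coincide. Since $d_{\mathcal{LP}}$ metrizes convergence in law, both forms of the conclusion follow. ∎

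## 7. Proof of Theorem 3 (bias for nonanalytic functionals)

By (2.6), the quantity to be estimated is $\Psi_{k,f}(\mathbb EM_n-\mathcal B_n)$. Its integrand tends to $0$ pointwise, by Theorem 1. Since $M_n$ and $G_n$ are admissible, $|\mathbb EM_n|+|\mathcal B_n|\le C\eta^{-8}$ on the bounded support of $\bar\partial\Phi_k(f)$. As $\bar\partial\Phi_k(f)=O(\eta^k)$ with $k\ge8$, the integrand is uniformly bounded. Dominated convergence completes the proof. ∎

## Appendix: Proof of Lemma 2.1

Write $x=\sqrt n\,y$. The formulas for the means are immediate. Identity (2.3) follows from
$$
\mathbb E\,\bar x_ix_k\bar x_px_q=\mathbf 1_{i=k,\,p=q}+\mathbf 1_{i=q,\,k=p}+|\mathcal V|^2\mathbf 1_{i=p,\,k=q}+\kappa\mathbf 1_{i=k=p=q}.
$$
Taking $B=A^*$ bounds the variance of $y^*Ay$. The variance of $y^TAy$ is bounded by noting that the variables $x_i^2-\mathcal V$ and $x_ix_k$ ($i<k$) are pairwise orthogonal.

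For martingale differences $d_i$, Burkholder's inequality [HH, Theorem 2.10] and Minkowski's inequality give
$$
\Big\|\sum_id_i\Big\|_{L^4}^2\le C\sum_i\|d_i\|_{L^4}^2 .\tag{A.1}
$$
If $\|A\|\le1$, each row of $A$ has Euclidean norm at most $1$. So (A.1) gives part 2.

For part 3, write
$$
\sqrt n\Big(y^*Ay-\frac1n\operatorname{tr}A\Big)=\frac1{\sqrt n}\sum_iA_{ii}(|x_i|^2-1)+\frac2{\sqrt n}\operatorname{Re}\sum_i\bar x_i\sum_{k<i}A_{ik}x_k .
$$
Two applications of (A.1) show that the second term is bounded in $L^4$.

Given $h>0$, split $|x_i|^2-1$ into a bounded centered function of $x_i$ and a centered remainder of $L^2$ norm at most $h$. By (A.1), the bounded parts contribute a term bounded in $L^4$. The remainders contribute at most $h\sqrt\ell$ in $L^2$. These bounds are uniform in $n$ and $A$, and $h$ is arbitrary. The squares are therefore uniformly integrable. ∎
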